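\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{dfn}{Definition}

\newcommand\h{h_{\rm top}}
\newcommand\hm{H_{\rm mult}}
\newcommand\hs{H_{\rm sing}}
\newcommand\lmax{\lambda_{\max}}
\newcommand\lmin{\lambda_{\min}}
\newcommand\lvol{\lambda_{\rm vol}}
\newcommand\R{\mathbb R}
\newcommand\F{\mathcal F}
\newcommand\LL{\mathcal L}
\newcommand\M{\mathcal M}
\newcommand\e{\epsilon}
\newcommand\ls{\limsup_{n\to\infty}}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\sgn{sign}

\begin{document}

\title{Optimal entropy bounds for piecewise affine maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large the entropy of a piecewise affine map can be, given its expansion rates. In dimension $d$, Kruglikov and Rypdal bounded the multiplicity entropy by a sum of $d-1$ angular expansion rates. We prove that the last term alone suffices, and that the topological entropy is at most the maximum of this term and the volume growth rate. Non-degeneracy is not needed, and both bounds are attained for every Lyapunov spectrum. We also find the optimal bound for injective maps.
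\end{abstract}

\section*{Introduction}

The entropy of an invariant measure of a smooth map is at most the sum of its positive Lyapunov exponents \cite{Ru}. Discontinuities can create more: a piecewise affine contraction of a planar domain may have positive topological entropy \cite{KR2}. The excess is controlled by Buzzi's multiplicity entropy \cite{B1}, the growth rate of the number of continuity domains of $f^n$ that meet at one point. It vanishes for piecewise isometries \cite{B2}.

For a non-degenerate piecewise affine map in dimension $d$, Kruglikov and Rypdal \cite{KR1} proved
\begin{equation}\label{old}
\hm\le\rho_1+\dots+\rho_{d-1},\qquad
\h\le\lambda^++\frac{d(d-1)}2(\lmax-\lmin).
\end{equation}
Here $\rho_i$ measures the expansion of volumes of dimension up to $i$ on the sphere of directions. A version for degenerate maps is given in \cite{KR3}. To our knowledge these have remained the best general bounds. We show that
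$$
\hm\le\rho_{d-1},\qquad
\h\le\max\{\lambda^+,\rho_{d-1}\}\le\max\{\lambda^+,(d-1)(\lmax-\lmin)\}.
$$
These follow from an inequality of Ruelle type, which also holds for degenerate maps and which is optimal for each prescribed spectrum. We then solve the same extremal problem for injective maps. Finally, we disprove a refinement of Buzzi's inequality that was suggested in \cite{KR1}.

The idea of resolving a singular point by a sequence of successively smaller directions is due to Tsujii \cite{T}, who estimated a multiplicity weighted by inverse Jacobians for expanding maps. It is also the basis of \cite{B2,KR1}. In (\ref{old}) each direction in the sequence is allowed a whole sphere to move in. We observe instead that the directions are confined to the successive quotients of a flag taken from a countable list. By recurrence this flag can be frozen at no cost in entropy, and then each of the $d$ dimensions is counted only once.

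\section{Definitions and main results}

\subsection{Piecewise affine maps and their entropies}

A polytope is a bounded subset of $\R^d$ obtained from finitely many half-spaces by Boolean operations. It need not be convex.

\begin{dfn}
A piecewise affine map $f$ of a compact set $X\subset\R^d$ consists of finitely many disjoint non-empty open polytopes $Z_a\subset X$, $a\in I$, whose union $X'$ is dense in $X$, and of affine maps $f_a$ with $f_a(Z_a)\subset X$. We set $f=f_a$ on $Z_a$. The map is non-degenerate if all linear parts $A_a$ of the $f_a$ are invertible.
\end{dfn}

For a word $w=w_0\dots w_{n-1}$ put
$$
Z_w=\bigcap_{t<n}f^{-t}Z_{w_t},\qquad f_w=f_{w_{n-1}}\circ\dots\circ f_{w_0},\qquad A_w=A_{w_{n-1}}\cdots A_{w_0}.
$$
Let $W_n$ be the set of words of length $n$ with $Z_w\ne\emptyset$. To exclude trivial cases we assume that no $W_n$ is empty. The singularity entropy and the multiplicity entropy are
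$$
\hs(f)=\ls\frac1n\log|W_n|,\qquad
\hm(f)=\ls\frac1n\log\max_{x\in X}|\{w\in W_n:x\in\overline{Z_w}\}|.
$$
On $U_n=\bigcup_{w\in W_n}Z_w$ consider the metric $d_n(x,y)=\max_{0\le t<n}|f^tx-f^ty|$, and let $N(n,\e)$ be the least number of $\e$-balls covering $U_n$. As in \cite{KR1},
$$
\h(f)=\lim_{\e\to0}\ls\frac1n\log N(n,\e).
$$

\subsection{Bounds by expansion rates}

Let $A$ be a linear map between Euclidean spaces, with non-zero singular values $\sigma_1\ge\dots\ge\sigma_r$. Put
$$
J(A)=\prod_{i=1}^r\sigma_i,\qquad J^+(A)=\prod_{i=1}^r\max\{1,\sigma_i\},\qquad
\Psi(A)=\prod_{i=1}^r\frac{\sigma_i}{\sigma_r},
$$
$$
\Phi(A)=\prod_{i=1}^r\frac{\sigma_i}{\min\{1,\sigma_r\}}=\max\{J(A),\Psi(A)\}.
$$
Empty products equal $1$. Note that $\Psi\ge1$ and $J\le J^+\le\Phi$.

\begin{dfn}
For a positive function $F$ of matrices let $\gr F=\ls\frac1n\log\max_{w\in W_n}F(A_w)$. We set
$$
\rho(f)=\gr\Psi,\qquad\lvol(f)=\gr J,\qquad\lambda^+(f)=\gr J^+ .
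$$
For non-degenerate $f$ we also set $\lmax(f)=\gr\sigma_1$ and $\lmin(f)=-\gr\sigma_d^{-1}$.
\end{dfn}

\begin{theorem}\label{th1}
Every piecewise affine map, degenerate or not, satisfies
$$
\hm(f)\le\rho(f),\qquad \h(f)\le\hs(f)\le\max\{\lvol(f),\rho(f)\}.
$$
\end{theorem}

For invertible $A$, let $D_vA$ be the differential at $v$ of the map $v\mapsto Av/|Av|$ of $S^{d-1}$. The angular expansion rates of \cite{KR1} are $\rho_i(f)=\gr\bigl(\sup_v\max_{0\le k\le i}\|\Lambda^kD_vA\|\bigr)$.

\begin{cor}\label{cor1}
If $f$ is non-degenerate, then $\rho(f)=\rho_{d-1}(f)$ and
\begin{gather*}
\hm(f)\le\rho_{d-1}(f)\le(d-1)\bigl(\lmax(f)-\lmin(f)\bigr),\\
\h(f)\le\max\{\lambda^+(f),\rho_{d-1}(f)\}.
\end{gather*}
If moreover $\lmin(f)\ge0$, then $\h(f)\le\hs(f)\le\lambda^+(f)$.
\end{cor}

For $d\ge3$ the multiplicity bound is strictly better than (\ref{old}) whenever $\rho(f)>0$. For $d=2$ the two multiplicity bounds coincide, and the gain is that a maximum replaces a sum in the bound for $\h$.

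\subsection{Bounds by Lyapunov exponents}

Let $\Sigma\subset I^{\mathbb N}$ be the subshift of sequences $\omega$ whose prefixes $\omega|n$ lie in $W_n$ for all $n$. Let $\nu$ be an ergodic measure on $\Sigma$. The eventual rank $r$ of $A_{\omega|n}$ does not decrease under the shift, so it is constant almost everywhere. By Oseledets' theorem \cite{A}, so are the exponents $\lambda_i=\lim\frac1n\log\sigma_i(A_{\omega|n})$, $1\le i\le r$. For non-degenerate maps $r=d$ and all $\lambda_i$ are finite. The sums below are read as $+\infty$ if $\lambda_r=-\infty$.

\begin{theorem}\label{th2}
The entropy of every ergodic measure $\nu$ on $\Sigma$ satisfies
$$
h(\nu)\le\sum_{i=1}^r\bigl(\lambda_i-\min\{\lambda_r,0\}\bigr).
$$
Moreover, there is an ergodic measure whose exponents satisfy $\hm(f)\le\sum_{i=1}^r(\lambda_i-\lambda_r)$.
\end{theorem}

No better bounds in terms of the exponents exist.

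\begin{theorem}\label{th3}
Let $1\le r\le d$ and let $\lambda_1\ge\dots\ge\lambda_r$ be real numbers. There is a piecewise affine map $f$ of a $d$-dimensional cube such that all $A_w$ have rank $r$, $\frac1n\log\sigma_i(A_w)\to\lambda_i$ uniformly over $w\in W_n$, and
$$
\hm(f)=\sum_{i=1}^r(\lambda_i-\lambda_r),\qquad
\h(f)=\hs(f)=\sum_{i=1}^r\bigl(\lambda_i-\min\{\lambda_r,0\}\bigr).
$$
For this map all inequalities of Theorem \ref{th1} are equalities, and those of Theorem \ref{th2} are attained.
\end{theorem}

\subsection{Injective maps}

Write $[t]_+=\max\{t,0\}$. Given $\lambda=(\lambda_1,\dots,\lambda_d)$, put $\lambda_0=0$ and
$$
\Theta(\lambda)=\max_p\,\min\Bigl\{\sum_{i=1}^d[\lambda_i-\lambda_{p(i)}]_+,\ \sum_{i=1}^d[\lambda_{p(i)}-\lambda_i]_+\Bigr\}.
$$
The maximum is over all maps $p$ of $\{0,\dots,d\}$ to itself with $p\circ p=p$ and $p(0)=0$. The choice $p\equiv0$ gives the classical bound for diffeomorphisms.

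\begin{theorem}\label{th4}
If $f$ is injective on $X'$, then $h(\nu)\le\Theta(\lambda)$ for every ergodic measure $\nu$ on $\Sigma$ with exponents $\lambda$. Conversely, for all real $\lambda_1\ge\dots\ge\lambda_d$ and $\e>0$ there are an injective piecewise affine map of a cube and an ergodic measure $\nu$ with these exponents and $h(\nu)>\Theta(\lambda)-\e$.
\end{theorem}

\begin{cor}\label{cor2}
If $d=2$ and $f$ is injective on $X'$, then $\hm(f)=0$ and
$$
\h(f)\le\hs(f)\le\min\{[\lmax(f)]_+,[-\lmin(f)]_+\}.
$$
In particular, injective piecewise affine contractions in the plane have zero entropy.
\end{cor}

For piecewise affine surface homeomorphisms, the equality $\hm=0$ is an observation of Newhouse, and the entropy bound follows from \cite{B3}. Corollary \ref{cor2} allows discontinuities. It fails for $d=3$, see Example 2.

\section{Proof of the theorems}

The density of $X'$ is not used in \S\S\ref{gen}--\ref{main}.

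\subsection{Generalized points}\label{gen}

Fix a countable field $K\subset\R$ containing the coefficients of all $f_a$ and of the half-spaces defining the $Z_a$. Let $\LL$ be the countable set of affine functions $\R^d\to\R$ with coefficients in $K$. We write $\ell'$ for the linear part of $\ell\in\LL$. A point $x\in X$ defines a sign function $s_x(\ell)=\sgn\ell(x)$. Let $\hat X$ be the closure of $\{s_x:x\in X\}$ in the compact metrizable space $\{-1,0,1\}^{\LL}$.

Distinct points are strictly separated by a function from $\LL$. Hence if $s_{x_n}\to s$, then $x_n$ converges to a point $\pi(s)$. It is the unique point $x$ such that $s(\ell)=\sgn\ell(x)$ whenever $\ell(x)\ne0$, and $\pi:\hat X\to X$ is continuous.

If $Z\subset X$ is a polytope defined over $K$, let $\hat Z$ be the closure of $\{s_x:x\in Z\}$. It is cut out by the same finitely many sign conditions as $Z$. So it is clopen, disjoint polytopes give disjoint sets, and $\pi(\hat Z)=\overline Z$. Let $\hat Z_*=\hat X\setminus\bigcup_a\hat Z_a$, and let $\xi$ be the partition of $\hat X$ into the $\hat Z_a$ and $\hat Z_*$. Define a continuous map $\hat f:\hat X\to\hat X$ by
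$$
(\hat fs)(\ell)=s(\ell\circ f_a)\ \text{ for }s\in\hat Z_a,\qquad \hat fs=s\ \text{ for }s\in\hat Z_*.
$$
Then $\hat fs_x=s_{f(x)}$ for $x\in X'$, and $\pi\circ\hat f=f_a\circ\pi$ on $\hat Z_a$. Also $\hat Z_w=\bigcap_{t<n}\hat f^{-t}\hat Z_{w_t}$, because both sides are clopen and contain the same points $s_x$.

A \emph{flat} is a non-empty common zero set of a family of functions from $\LL$. There are only countably many flats. Their images under $f_a$, and their non-empty intersections and preimages, are again flats. The linear parts of the functions from $\LL$ that vanish on a flat are dense in the annihilator of its direction space.

The next lemma is a form of the classical lexicographic description of ordered vector spaces, cf.\ \cite{Ro}.

\begin{lem}\label{frame}
To each $s\in\hat X$ one can assign, in a Borel way, a chain of flats $P_0\subsetneq\dots\subsetneq P_k$ with direction spaces $V_j$, and unit vectors $u_j\in E_j:=V_j\cap V_{j-1}^\perp$ for $1\le j\le k$, with the following properties.
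\begin{enumerate}
\item[(a)] The point $x=\pi(s)$ lies in $P_0$. For $\ell\in\LL$, $s(\ell)$ is the sign of the first non-zero term of $\ell(x),\ell'(u_1),\dots,\ell'(u_k)$, and is $0$ if there is none.
\item[(b)] If $s\in\hat Z_a$, the last flat of $\hat fs$ is $f_aP_k$. If in addition $f_a$ is injective on $P_k$, then the chain of $\hat fs$ is $(f_aP_j)$, and its $j$-th vector is the normalized orthogonal projection of $A_au_j$ to $(A_aV_{j-1})^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P_0$ be the smallest flat containing $x$. Suppose $P_{j-1}$ is constructed, and let $\LL_{j-1}$ consist of the functions from $\LL$ that vanish on it. If $s=0$ on $\LL_{j-1}$, stop. Otherwise there is a unique unit vector $u_j\perp V_{j-1}$ such that
\begin{equation}\label{star}
s(\ell)=\sgn\ell'(u_j)\quad\text{for all }\ell\in\LL_{j-1}\text{ with }\ell'(u_j)\ne0 .
\end{equation}
Indeed, let $s_{x_n}\to s$ and let $y_n$ be the component of $x_n-x$ orthogonal to $V_{j-1}$. Then $\ell(x_n)=\ell'(y_n)$ for $\ell\in\LL_{j-1}$. So $y_n\ne0$ for large $n$, and any limit point of $y_n/|y_n|$ satisfies (\ref{star}). For uniqueness, note that by density some $\ell'$ with $\ell\in\LL_{j-1}$ takes opposite signs on any two given distinct unit vectors of $V_{j-1}^\perp$.

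Let $P_j$ be the smallest flat containing $P_{j-1}$ and $x+u_j$. Dimensions increase, so the construction stops. A function $\ell\in\LL$ vanishes on $P_j$ exactly when $\ell(x)=\ell'(u_1)=\dots=\ell'(u_j)=0$. This gives (a), and shows that $s(\ell)=0$ if and only if $\ell$ vanishes on $P_k$.

The flat $P_0$ is a Borel function of $s$, since $\pi$ is continuous and there are countably many flats. Once $P_0,\dots,P_{j-1}$ are fixed, stopping is a closed condition. On its complement $u_j$ is continuous, because (\ref{star}) passes to limits and determines $u_j$. Hence $P_j$ is Borel too.

We have $(\hat fs)(\ell)=0$ if and only if $\ell$ vanishes on $f_aP_k$, which is the first claim of (b). The second follows by induction on $j$. The smallest flat containing $f_a(x)$ is $f_aP_0$, since preimages of flats are flats. For $1\le j\le k$, injectivity gives $f_aP_{j-1}\ne f_aP_k$ and $A_au_j\notin A_aV_{j-1}$. If $\ell$ vanishes on $f_aP_{j-1}$, then $\ell\circ f_a\in\LL_{j-1}$ and $(\ell\circ f_a)'(u_j)=\ell'(A_au_j)$. So the stated vector satisfies (\ref{star}) for $\hat fs$. The next flat is the smallest one containing $f_aP_{j-1}$ and $f_a(x+u_j)$, namely $f_aP_j$.
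\end{proof}

\subsection{Reduction to invariant measures}

Let $\M$ be the compact convex set of $\hat f$-invariant probability measures with $\mu(\hat Z_*)=0$. Its extreme points are ergodic. Put $\xi^n=\bigvee_{t<n}\hat f^{-t}\xi$. From now on $\F$ is either the trivial $\sigma$-algebra or the one generated by $\pi$. In both cases $\hat f^{-1}\F\subset\xi\vee\F$. Hence every probability measure $m$ on $\hat X$ satisfies
\begin{equation}\label{sub}
H_m(\xi^{n+q}|\F)\le H_m(\xi^n|\F)+H_{\hat f^n_*m}(\xi^q|\F).
\end{equation}
For $\mu\in\M$ we can therefore define
$$
h(\mu|\F)=\lim_n\frac1nH_\mu(\xi^n|\F)=\inf_n\frac1nH_\mu(\xi^n|\F).
$$
We write $h(\mu)$ for this number when $\F$ is trivial, and $h_\pi(\mu)$ otherwise. Clearly $h_\pi(\mu)\le h(\mu)$.

The following lemma is proved by Misiurewicz's method \cite[\S8.2]{W}, in relative form as in \cite{LW}.

\begin{lem}\label{var}
There are ergodic $\mu,\mu'\in\M$ with $h_\pi(\mu)\ge\hm(f)$ and $h(\mu')\ge\hs(f)$.
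\end{lem}

\begin{proof}
Let $\F$ be generated by $\pi$. We have
$$
H_m(\xi^q|\F)=\inf_\varphi\sum_{C\in\xi^q}\int_C-\log\varphi_C(\pi s)\,dm(s),
$$
where $\varphi$ runs over the continuous maps from $X$ to strictly positive probability vectors indexed by $\xi^q$. The atoms $C$ are clopen, so this is a concave and upper semicontinuous function of $m$. Thus $h_\pi$ is upper semicontinuous on $\M$. It is also affine, since the entropy of a mixture of two measures exceeds the mixture of their entropies by at most $\log2$. So $h_\pi$ attains its maximum at an ergodic measure, and it is enough to find some $\mu\in\M$ with $h_\pi(\mu)\ge\hm(f)$.

Let $x_n$ lie in the largest possible number $M_n$ of sets $\overline{Z_w}$, $w\in W_n$. For each such $w$ choose a point of $\hat Z_w\cap\pi^{-1}(x_n)$, and let $m_n$ be the uniform measure on these points. Then $H_{m_n}(\xi^n|\F)=\log M_n$. Put $\mu_n=\frac1n\sum_{t<n}\hat f^t_*m_n$, so that $\mu_n(\hat Z_*)=0$. For $0\le i<q$, (\ref{sub}) gives
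$$
\log M_n\le q\log|\xi|+\sum_{\substack{0\le t<n\\ t\equiv i\ ({\rm mod}\ q)}}H_{\hat f^t_*m_n}(\xi^q|\F).
$$
Summing over $i$ and using concavity, we get $q\log M_n\le q^2\log|\xi|+nH_{\mu_n}(\xi^q|\F)$. Pass to a subsequence along which $\frac1n\log M_n\to\hm(f)$ and $\mu_n\to\mu$. Then $\mu\in\M$, and $H_\mu(\xi^q|\F)\ge q\hm(f)$ for all $q$.

For $\hs$, repeat the argument with $\pi$ replaced by a constant map.
\end{proof}

\begin{lem}\label{count}
Let $\mu\in\M$ and let $\zeta$ be a countable measurable partition, possibly of infinite entropy. Then
$$
h(\mu|\F)\le H_\mu(\xi\vee\hat f^{-1}\zeta\,|\,\zeta\vee\F).
$$
\end{lem}

\begin{proof}
Denote the right side by $c$. Apply the chain rule to $\bigvee_{t<n}\hat f^{-t}(\xi\vee\hat f^{-1}\zeta)$, conditionally on $\zeta\vee\F$. The conditioning in the $t$-th term contains $\hat f^{-t}(\zeta\vee\F)$, so this term is at most $c$. Hence $H_\mu(\xi^n|\zeta\vee\F)\le nc$.

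Merge all but finitely many atoms of $\zeta$ into one set of measure less than $\e$, and call the resulting finite partition $\zeta'$. Then
$$
H_\mu(\xi^n|\F)\le\log|\zeta'|+H_\mu(\xi^n|\zeta'\vee\F)\le\log|\zeta'|+nc+n\e\log|\xi| .
$$
Divide by $n$, and let $n\to\infty$ and then $\e\to0$.
\end{proof}

\subsection{The main estimate}\label{main}

Fix an ergodic $\mu\in\M$. Almost every $s$ has an itinerary $\omega\in\Sigma$, and we write $A^n(s)=A_{\omega|n}$. By Lemma \ref{frame}(b), $\dim P_k$ does not increase along orbits. Since $\mu$ is invariant, it is constant along almost every orbit. Hence $A^n(s)$ is injective on $V_k(s)$, and the chains of flats are equivariant.

Put $E_0=V_0$. For $0\le j\le k$ let
$$
B_j^n(s):E_j(s)\to E_j(\hat f^ns)
$$
be the restriction of $A^n(s)$ followed by orthogonal projection. These are the diagonal blocks of the block triangular map $A^n|V_k$. They form invertible cocycles, and $u_j(\hat f^ns)=B_j^nu_j/|B_j^nu_j|$ for $j\ge1$. Define
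$$
R_n=\prod_{j=1}^kJ^+\bigl(B_j^n/|B_j^nu_j|\bigr),\qquad \tilde R_n=J^+(B_0^n)\,R_n .
$$
For an invertible $B$ and any $c$ not smaller than its least singular value,
\begin{equation}\label{dom}
1\le J^+(B/c)\le\Psi(B).
\end{equation}

\begin{prop}\label{key}
Suppose that on a set of positive measure we have $\ls\frac1n\log\Psi(B_j^n)<\infty$ for $1\le j\le k$, and $\ls\frac1n\log R_n<b$. Then $h_\pi(\mu)\le b$. If the same holds with $\tilde R_n$ in place of $R_n$, then $h(\mu)\le b$.
\end{prop}

\begin{proof}
If $\mu$ has an atom, it is carried by a periodic orbit and both entropies vanish. So assume it has none. We first treat $h(\mu)$, with $\F$ trivial.

\smallskip\emph{Step 1: freezing the chain.}
There are countably many chains of flats. So there are a constant $M$ and a set $G_0$ of positive measure on which the chain $P_0,\dots,P_k$ is constant and
\begin{equation}\label{unif}
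\log\Psi(B_j^n)\le Mn,\qquad \log\tilde R_n\le M+bn\qquad(n\ge1,\ 1\le j\le k).
\end{equation}
Let $G\subset G_0$ be any Borel set of positive measure. Denote by $\mu_G$ the normalized restriction of $\mu$, by $\tau$ the first return time to $G$, and by $g=\hat f^\tau$ the return map. By Kac's formula, $\int_G\tau\,d\mu=1$.

Let $\eta$ be the partition of $G$ according to the return word $w=\omega|\tau$. Since $\tau$ is integrable and $I$ is finite, $H_{\mu_G}(\eta)<\infty$. On an atom of $\eta$ the maps $B_j:=B_j^\tau$ are fixed automorphisms of the fixed spaces $E_j$. There $g$ acts on the coordinates $x=\pi(s)\in P_0$ and $u_1,\dots,u_k$ by
$$
x\mapsto f_w(x),\qquad u_j\mapsto B_ju_j/|B_ju_j| .
$$
Let $\alpha_q$ be the finite partition of $G$ according to the dyadic cubes of side $\delta=2^{-q}$ that contain $x,u_1,\dots,u_k$. These partitions increase with $q$, and by Lemma \ref{frame}(a) they separate the points of $G$. So they generate the Borel $\sigma$-algebra. As $\eta$ has finite entropy,
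\begin{equation}\label{mart}
H_{\mu_G}(\eta|\alpha_q)\to0\qquad(q\to\infty).
\end{equation}

\smallskip\emph{Step 2: passing to the return map.}
For almost every $s$ let $t\ge0$ be the first time with $\hat f^ts\in G$. Let $\zeta$ be the countable partition that records the word $\omega|t$ and the atom of $\alpha_q$ containing $\hat f^ts$. The set $G$ is a union of atoms of $\zeta$. Outside $G$, the atom of $\zeta$ determines that of $\xi\vee\hat f^{-1}\zeta$. On $G$ we have $\zeta=\alpha_q$ and $\xi\vee\hat f^{-1}\zeta=\eta\vee g^{-1}\alpha_q$. Lemma \ref{count} therefore gives
\begin{equation}\label{ind}
h(\mu|\F)\le\mu(G)\Bigl(H_{\mu_G}(\eta|\alpha_q)+H_{\mu_G}(g^{-1}\alpha_q\,|\,\eta\vee\alpha_q\vee\F)\Bigr).
\end{equation}

\smallskip\emph{Step 3: covering.}
We bound the last term as in Ruelle's inequality \cite{Ru}. The constants $C_1,C_2,C_3$ depend only on $d$. A linear map $B$ sends a set of diameter at most $\sqrt d\,\delta$ into a box with sides at most $2\sqrt d\,\delta\sigma_i(B)$. So the image is covered by at most $C_1J^+(B)$ sets of diameter at most $\delta$, and each of these meets at most $3^d$ dyadic cubes.

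Let $D$ be the atom of $\eta\vee\alpha_q$ containing $s$. By the above, $\pi(gD)$ meets at most $C_2J^+(B_0)$ cubes. For $j\ge1$ put
$$
c_{j,q}(s)=\min\{|B_ju|:u\in E_j,\ |u|=1,\ |u-u_j(s)|\le\sqrt d\,\delta\}.
$$
The map $B_j/c_{j,q}(s)$ sends $u_j(D)$ into $\{|v|\ge1\}$, where the radial projection $v\mapsto v/|v|$ is $1$-Lipschitz. Hence $u_j(gD)$ meets at most $C_2J^+(B_j/c_{j,q}(s))$ cubes. It follows that
\begin{equation}\label{cov}
H_{\mu_G}(g^{-1}\alpha_q|\eta\vee\alpha_q)\le C_3+\int_G\Bigl(\log J^+(B_0)+\sum_{j=1}^k\log J^+(B_j/c_{j,q})\Bigr)d\mu_G .
\end{equation}

\smallskip\emph{Step 4: limits.}
As $q\to\infty$ we have $c_{j,q}\to|B_ju_j|$. By (\ref{dom}) and (\ref{unif}), each term of the sum in (\ref{cov}) lies between $0$ and $M\tau$. Dominated convergence and (\ref{unif})--(\ref{cov}) give
$$
h(\mu)\le C_3\,\mu(G)+\int_G\log\tilde R_\tau\,d\mu\le(C_3+M)\,\mu(G)+b .
$$
Since $\mu$ has no atoms, $\mu(G)$ can be taken arbitrarily small. Thus $h(\mu)\le b$.

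Now let $\F$ be generated by $\pi$. Then $\pi\circ g=f_w\circ\pi$ is measurable with respect to $\eta\vee\F$. So only the vectors $u_j$ contribute to the last term of (\ref{ind}), and $\log J^+(B_0)$ drops out of the estimate. The same argument with $R_n$ in place of $\tilde R_n$ gives $h_\pi(\mu)\le b$.
\end{proof}

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}

We compare the blocks with the full matrix. For an isomorphism $B$ of $m$-dimensional Euclidean spaces,
$$
\Psi(B)=|\det B|\,\|B^{-1}\|^m,\qquad\Phi(B)=|\det B|\max\{1,\|B^{-1}\|\}^m .
$$
So both functions are submultiplicative on isomorphisms. Take $B=A^n(s)|V_k$. Then $|\det B|=\prod_j|\det B_j^n|$. Also $\|(B_j^n)^{-1}\|\le\|B^{-1}\|$, because $(B_j^n)^{-1}$ is a diagonal block of $B^{-1}$. Using $1\le\Psi\le\Phi$ and $J^+\le\Phi$, we obtain
\begin{equation}\label{blocks}
\prod_{j=1}^k\Psi(B_j^n)\le\Psi(B),\qquad J^+(B_0^n)\prod_{j=1}^k\Psi(B_j^n)\le\Phi(B).
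\end{equation}

The kernels of $A^n(s)$ increase with $n$, so they equal a fixed space $N$ for large $n$, and $N\cap V_k=0$. The orthogonal projection to $N^\perp$ restricts to an isomorphism $\Pi:V_k\to V'\subset N^\perp$ independent of $n$, and $B=(A^n|V')\circ\Pi$. The $i$-th singular value of $A^n|V'$ is at most $\sigma_i(A^n)$. Its least singular value is at least the least non-zero singular value of $A^n$. Hence, for large $n$,
\begin{equation}\label{restr}
\Psi(B)\le\Psi(\Pi)\Psi(A^n),\qquad\Phi(B)\le\Phi(\Pi)\Phi(A^n).
\end{equation}
By (\ref{dom}), the left sides of (\ref{blocks}) dominate $R_n$ and $\tilde R_n$ respectively, and they dominate each $\Psi(B_j^n)$ with $j\ge1$. So Proposition \ref{key} shows that for every ergodic $\mu\in\M$ and $\mu$-almost every $s$,
\begin{equation}\label{point}
h_\pi(\mu)\le\ls\frac1n\log\Psi(A^n(s)),\qquad h(\mu)\le\ls\frac1n\log\Phi(A^n(s)).
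\end{equation}

Together with Lemma \ref{var}, this gives $\hm(f)\le\rho(f)$ and $\hs(f)\le\gr\Phi=\max\{\lvol(f),\rho(f)\}$.

The inequality $\h(f)\le\hs(f)$ is elementary, cf.\ \cite{B3}. On $Z_w$ the metric $d_n$ comes from the norm $\max_{t<n}|A_{w|t}v|$, and $Z_w$ has diameter at most $\Delta=\operatorname{diam}X$ in this norm. Comparing volumes, an $\e$-separated subset of $Z_w$ has at most $(1+2\Delta/\e)^d$ points. So $N(n,\e)\le(1+2\Delta/\e)^d|W_n|$. Theorem \ref{th1} is proved.

The points that never enter $\hat Z_*$ form a compact invariant set. The itinerary map from this set to $\Sigma$ is continuous, and it is onto by compactness. Hence every ergodic $\nu$ on $\Sigma$ is the image of an ergodic $\mu\in\M$, and $h(\nu)=h(\mu)$. If $\lambda_r>-\infty$, the right sides of (\ref{point}) equal $\sum_i(\lambda_i-\lambda_r)$ and $\sum_i(\lambda_i-\min\{\lambda_r,0\})$. This gives the first claim of Theorem \ref{th2}. For the second, take the image of the measure $\mu$ of Lemma \ref{var}. \qed

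\subsection{Proof of Theorem \ref{th3}}\label{sharp}

It suffices to treat $r=d$. The general case follows by taking the product with a map that sends a $(d-r)$-dimensional cube to its center.

All linear parts will be upper triangular with diagonal $(e^{\lambda_1},\dots,e^{\lambda_d})$. Then $\Lambda^iA_w$ is a product of $n$ triangular matrices from a finite set with a common diagonal. Its norm is at least $e^{n(\lambda_1+\dots+\lambda_i)}$ and exceeds this by at most a factor polynomial in $n$. So the singular values behave as required, and Theorem \ref{th1} gives the upper bounds. For the lower bounds we use a cone over an expanding map, extending the planar construction of \cite{KR1,KR2}.

Put $\beta_i=e^{\lambda_i-\lambda_d}\ge1$. Let $S(y)=(\beta_iy_i\bmod1)_{i<d}$ on $(0,1)^{d-1}$. Its branches are $y\mapsto(\beta_iy_i-m_i)_i$ on boxes $Y_m$, where $m$ runs over a finite set of integer vectors. The cylinders of length $n$ have total volume $1$, and each has volume at most $\prod\beta_i^{-n}$. So there are at least $\prod\beta_i^n$ of them. Define
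\begin{gather*}
C=\{(ty,t):y\in(0,1)^{d-1},\ 0<t<1\},\\
C_m=\{(ty,t)\in C:y\in Y_m,\ t<e^{-\lambda_d}\},\\
L_m(z,t)=\bigl((e^{\lambda_i}z_i-m_ie^{\lambda_d}t)_{i<d},\ e^{\lambda_d}t\bigr).
\end{gather*}
The sets $C$ and $C_m$ are polytopes, and $L_m$ is linear and triangular. On $C_m$ we have $L_m(ty,t)=(t'S(y),t')$ with $t'=e^{\lambda_d}t$.

Take one translate $c_m+C$ for each branch $m$, at mutual distances at least $1$, and set
$$
f(c_{m'}+v)=c_m+L_mv\qquad\text{for }v\in C_m .
$$
If $y$ lies in the cylinder $m^{(0)}\dots m^{(n-1)}$ and $t$ is small enough, then $c_{m'}+(ty,t)$ follows these branches for $n$ steps. So the apex $c_{m'}$ is in the closure of at least $\prod\beta_i^n$ sets $Z_w$. Moreover, the iterate at time $j+1$ lies in the translate labelled $m^{(j)}$. Hence points from different cylinders of length $n-1$ are $1$-separated in $d_n$. Both $\hm(f)$ and $\h(f)$ are therefore at least $\sum_i(\lambda_i-\lambda_d)$.

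If $\lambda_d>0$, we also include the map $x\mapsto(e^{\lambda_i}x_i\bmod1)_{i\le d}$ of $(0,1)^d$, again with one distant translate for each branch. The same count gives $\h(f)\ge\sum_i\lambda_i$.

Finally, place all these sets in a cube $X$ and cut the rest of $X$ into small polytopes. Map each of them into $X$ by $\operatorname{diag}(e^{\lambda_i})$ followed by a translation. The lower bounds are unaffected. Every ergodic measure on $\Sigma$ has exponents $\lambda_i$, and by Lemma \ref{var} one of them has entropy at least $\hs(f)$. So the bounds of Theorem \ref{th2} are attained. \qed

\subsection{Proof of Theorem \ref{th4}}

An injective map is non-degenerate. Let $\mu\in\M$ be an ergodic lift of $\nu$. The polytopes $f(Z_a)$ are disjoint and defined over $K$, so the sets $\hat f(\hat Z_a)$ are disjoint. Thus $\hat f$ is invertible almost everywhere. Its inverse is the lift of the map $f^{-1}$ with pieces $f(Z_a)$, and \S\S\ref{gen}--\ref{main} apply to this map as well.

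The cocycle $A^n$ is bounded, has bounded inverse, and is block triangular with respect to $E_0,\dots,E_k,V_k^\perp$. By Oseledets' theorem \cite{A}, an invariant subbundle is the direct sum of its intersections with the Oseledets spaces. So the spectrum of $A^n$ is the union of the spectra of the diagonal blocks, with multiplicities. Choose disjoint sets $D_0,\dots,D_k\subset\{1,\dots,d\}$ such that $B_j^n$ has exponents $\lambda_i$, $i\in D_j$.

For $j\ge1$, the sequence $\log|B_j^nu_j|$ is a Birkhoff sum. Its mean $\chi_j$ is the growth rate of a vector under $B_j^n$, so $\chi_j=\lambda_{i_j}$ for some $i_j\in D_j$. Set $p=0$ on $D_0\cup\{0\}$, $p=i_j$ on $D_j$ for $j\ge1$, and $p(i)=i$ for the remaining indices. Put $\gamma_i=\lambda_i-\lambda_{p(i)}$. Proposition \ref{key} gives
\begin{equation}\label{forw}
h(\mu)\le\sum_i[\gamma_i]_+,\qquad h_\pi(\mu)\le\sum_{p(i)\ne0}[\gamma_i]_+ .
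\end{equation}
For the inverse map, the flats, the vectors $u_j$ and the entropy $h(\mu)$ are the same, while all $\lambda_i$ and $\chi_j$ change sign. Hence also
\begin{equation}\label{back}
h(\mu)\le\sum_i[-\gamma_i]_+ .
\end{equation}
This proves $h(\nu)\le\Theta(\lambda)$.

Conversely, let $p$ realize $\Theta(\lambda)$ and put $\gamma_i=\lambda_i-\lambda_{p(i)}$. Call $i\ge1$ a pivot if $p(i)=i$. With the convention $x_0=1$, let $C\subset\R^d$ be given by $0<x_i<1$ for pivots and $0<x_i<x_{p(i)}$ for the other $i\ge1$. The ratios $y_i=x_i/x_{p(i)}$, for non-pivots $i\ge1$, range over an open unit cube $Q$. For an integer $T\ge1$ put
$$
N=\min\Bigl\{\prod_{\gamma_i>0}\lfloor e^{T\gamma_i}\rfloor,\ \prod_{\gamma_i<0}\lfloor e^{-T\gamma_i}\rfloor\Bigr\}.
$$
Then $Q$ contains $N$ disjoint open boxes $Y_m$ with sides $\min\{1,e^{-T\gamma_i}\}$, and $N$ disjoint open boxes $Y_m'$ with sides $\min\{1,e^{T\gamma_i}\}$. Map $Y_m$ onto $Y_m'$ by $y_i\mapsto e^{T\gamma_i}y_i+c_{m,i}$. This is a horseshoe, in which every finite word occurs. It is induced by the affine maps
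$$
x_i\mapsto e^{T\lambda_i}x_i\ \text{ for pivots},\qquad
x_i\mapsto e^{T\lambda_i}x_i+c_{m,i}e^{T\lambda_{p(i)}}x_{p(i)}\ \text{ otherwise}.
$$
We use the $m$-th map on the polytope in $C$ where $y\in Y_m$ and $x_i<e^{-T\lambda_i}$ for all pivots. The images are disjoint subsets of $C$. Every finite word still occurs, as one sees by taking the pivot coordinates small. The linear parts are simultaneously triangular with diagonal entries $e^{T\lambda_i}$.

Take $T$ disjoint translates of $C$. Translate each one to the next, and send the last to the first by the map just built. Place them in a cube, and map the rest of the cube by a homothety into a small ball disjoint from all the translates. The resulting map is injective. The uniform Bernoulli measure on $N$ symbols gives an ergodic measure on $\Sigma$ with exponents $\lambda$ and entropy $\frac1T\log N$. This tends to $\Theta(\lambda)$ as $T\to\infty$. \qed

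\section{Proof of the corollaries}

\subsection{Proof of Corollary \ref{cor1}}

The differential $D_vA$ is the restriction of $A/|Av|$ to $v^\perp$, followed by orthogonal projection to $(Av)^\perp$. Since $|Av|\ge\sigma_d$, for $k\le d-1$ we have
$$
\|\Lambda^kD_vA\|\le\sigma_1\cdots\sigma_k/\sigma_d^k\le\Psi(A).
$$
The first inequality is an equality when $v$ is a singular vector for $\sigma_d$, and the second is an equality when $k=d-1$. Thus $\rho_{d-1}(f)=\rho(f)$. The remaining claims follow from Theorem \ref{th1} and the inequalities
$$
\Psi\le(\sigma_1/\sigma_d)^{d-1},\qquad J\le J^+,\qquad \Phi\le J^+\max\{1,\sigma_d^{-1}\}^d .
$$

\subsection{Proof of Corollary \ref{cor2}}

Let $\mu\in\M$ be ergodic, and let $p$ be as in (\ref{forw}) and (\ref{back}). If $p\not\equiv0$, then at most one of $\gamma_1,\gamma_2$ is non-zero, so $h_\pi(\mu)=h(\mu)=0$. If $p\equiv0$, then $h_\pi(\mu)=0$ by (\ref{forw}), and
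$$
h(\mu)\le\min\{[\lambda_1]_++[\lambda_2]_+,\ [-\lambda_1]_++[-\lambda_2]_+\}=\min\{[\lambda_1]_+,[-\lambda_2]_+\}.
$$
Since $\lmin(f)\le\lambda_2\le\lambda_1\le\lmax(f)$, Lemma \ref{var} finishes the proof.

\section{Examples}

\noindent{\bf Example 1:} Apply \S\ref{sharp} with $d\ge2$, $\lambda_1=\dots=\lambda_{d-1}=0$ and $\lambda_d=-\log2$. Then $\lambda^+(f)=0$, $\rho_i(f)=i\log2$, and
$$
\h(f)=\hm(f)=(d-1)\log2 .
$$
So the constant $d-1$ in Corollary \ref{cor1} cannot be lowered. Both bounds in (\ref{old}) equal $\frac{d(d-1)}2\log2$ for this map.

\medskip
\noindent{\bf Example 2:} Three-dimensional piecewise contractions with positive entropy appear in \cite{KR1,CGMU}. Here is an injective affine one with two pieces. Let $X=\{0\le x\le1,\ 0\le y\le z\le1\}$. For $m=0,1$, on the part of the interior where $mz<2y<(m+1)z$, set
$$
f(x,y,z)=\Bigl(\frac{x+m}2,\ \frac{2y-mz}4,\ \frac z4\Bigr).
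$$
Both branches are strict Euclidean contractions, and their images are disjoint. The ratio $y/z$ evolves by the doubling map, so every word occurs. Two orbits with the same initial $x$ have $x$-coordinates $\frac12$ apart just after their itineraries first differ. Hence $\h(f)=\hs(f)=\log2$. The exponents are $(-\log2,-\log2,-\log4)$, and the bound $\Theta=\log2$ of Theorem \ref{th4} is attained.

\medskip
\noindent{\bf Example 3:} Kruglikov and Rypdal prove Buzzi's inequality in the form $\h\le\lambda^++\hm$. In \cite[Example 3]{KR1} they suggest that $\lambda^+$ can be replaced by the supremum, over points with an infinite orbit in $X'$, of the sum of the positive upper Lyapunov exponents. This is false.

On $X=[0,1]^2$ let $f(x,y)=(2x-m,2y)$ on $(\frac m2,\frac{m+1}2)\times(0,\frac12)$ for $m=0,1$, and let $f$ be the identity on $(0,1)\times(\frac12,1)$. Every infinite orbit ends in the last piece, so all its exponents vanish. The map is conformal, so $\hm(f)=0$. But the $2^n$ points
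$$
\bigl((i+\tfrac12)2^{-n},\ 2^{-n-1}\bigr),\qquad0\le i<2^n,
$$
lie in $U_n$ and are $\frac12$-separated in $d_n$. Hence $\h(f)\ge\log2$. The entropy is carried by measures on $\Sigma$ that live over the singular edge $y=0$. This is why the exponents in Theorems \ref{th2} and \ref{th4} are taken on $\Sigma$.

\end{document}
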